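# Achirality of Sol 3-manifolds from a norm and a Lefschetz number

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tian, Wang and Wang proved that the achiral commensurability classes of Sol 3-manifolds form an infinite set of density zero. Using the Koymans–Pagano theorem on the negative Pell equation, they also found the proportion of achiral classes that contain a non-orientable manifold. We give a short proof of their theorem with the same input from Koymans–Pagano. It rests on two facts about a self-homeomorphism of a hyperbolic torus bundle. Its degree is a norm from a real quadratic field. If it has no fixed point, its degree is the norm of a unit. The proof uses no classification of Sol manifolds or of their involutions, no class groups and no genus theory.

## 1. Introduction

Manifolds are closed and connected, apart from the explicit infinite covers below. An orientable manifold is *achiral* if it has an orientation-reversing self-homeomorphism. Two manifolds are *commensurable* if they have a common finite cover. A commensurability class is *achiral* if it contains an achiral manifold.

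Throughout, $d>1$ is a squarefree integer. The commensurability classes of Sol 3-manifolds correspond bijectively to the real quadratic fields $\mathbb Q(\sqrt d)$. This is known [N, TWW], and we reprove it in Lemma 3. Write $\mathcal M_d$ for the class belonging to $\mathbb Q(\sqrt d)$. Its *discriminant* $D(d)$ is that of the field: $d$ if $d\equiv1\pmod 4$, and $4d$ otherwise.

**Theorem A** (Tian–Wang–Wang [TWW, Theorem 1.1]).

1. *There are infinitely many achiral classes, and*
$$\lim_{X\to\infty}\frac{\#\{d: D(d)<X,\ \mathcal M_d\text{ is achiral}\}}{\#\{d: D(d)<X\}}=0.$$
2. *With $\rho=\prod_{j\ge1}(1+2^{-j})^{-1}=0.41942\ldots$,*
$$\lim_{X\to\infty}\frac{\#\{d: D(d)<X,\ \mathcal M_d\text{ contains a non-orientable manifold}\}}{\#\{d: D(d)<X,\ \mathcal M_d\text{ is achiral}\}}=1-\rho .$$

The work in [TWW] lies in translating the topology into arithmetic, as follows.

**Theorem B** (cf. [TWW, Theorem 3.8 and Corollary 4.2]).

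- (a) *$\mathcal M_d$ is achiral if and only if no prime $p\equiv3\pmod4$ divides $d$.*
- (b) *$\mathcal M_d$ contains a non-orientable manifold if and only if $x^2-dy^2=-1$ has a solution in integers.*

### Previous work

The only earlier proof of these theorems that I know is the one in [TWW].

For (a), that proof classifies Sol manifolds into torus bundles and semi-bundles, and uses incompressible surfaces to make maps fibre-preserving. It then expresses achirality as an equation in Gauss's class group of binary quadratic forms, and solves the equation by genus theory.

For (b), it shows that non-orientable Sol manifolds are torus bundles, using the classifications of free involutions by Sakuma [Sak] and by Barreto, Gonçalves and Vendrúscolo [BGV]. It then computes in the class group again. Zemke [Z, Theorem 6] obtains the same list of Sol manifolds by a different case analysis.

### What is new

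The statements are those of [TWW]. The contribution here is the proof, which differs in three ways.

1. Both parts of Theorem B are read off from one homeomorphism of one finite cover. A Lefschetz number replaces the classification of non-orientable Sol manifolds. Semi-bundles and incompressible surfaces never appear.
2. The identity "degree = norm" and one explicit symmetric matrix replace the composition of forms and genus theory.
3. A direct count replaces the density theorems for sums of two squares and for fundamental discriminants.

Several ingredients have antecedents. The norm identity is a coordinate-free form of the degree formula of Sun, Wang and Wu [SWW, Theorem 1.6], who also noticed the resulting two-squares obstruction [SWW, §1.3]. That a symmetric matrix in $\mathrm{SL}_2(\mathbb Z)$ is conjugate to its inverse is familiar from the theory of reciprocal geodesics [Sar]. Passing to a characteristic cover is a standard device, also used in [TWW, Lemma 2.9].

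### Results used

No result of [TWW] is used. From topology we use covering spaces, Poincaré duality and the Lefschetz fixed point theorem. We also use the following fact, which is already needed to define the discriminant of a class. A matrix in $\mathrm{GL}_2(\mathbb Z)$ is *hyperbolic* if its eigenvalues are real and different from $\pm1$.

> **(S)** [Sc, Theorem 5.3(i)] A closed 3-manifold is a Sol manifold if and only if it is finitely covered by a torus bundle over the circle with hyperbolic monodromy.

From classical number theory we use three facts.

- The units of a real quadratic field are the numbers $\pm\eta^k$, $k\in\mathbb Z$, for some $\eta>1$. Pell's equation $x^2-dy^2=1$ has a solution in positive integers.
- A positive integer with no prime factor $\equiv3\pmod4$ is a sum of two squares.
- The sum $\sum 1/p$ diverges over each of the classes $p\equiv1$ and $p\equiv3\pmod4$.

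The last step of Theorem A(2) uses Stevenhagen's conjecture [St], proved by Koymans and Pagano.

> **(KP)** [KP, Theorem 1.1 and footnote 1] Order by $D(d)$ the squarefree $d>1$ with no prime factor $\equiv3\pmod 4$. Among them, those for which $x^2-dy^2=-1$ is soluble in integers have density $1-\prod_{j\text{ odd}}(1-2^{-j})$.

Koymans and Pagano write their theorem for the ordering by $d$, and state in the footnote that their proof works for both orderings. The ordering by discriminant is Stevenhagen's, and is the one used in [TWW].

I do not reprove or simplify (KP). It enters exactly where it does in [TWW]. It cannot be avoided, because Theorem B shows that Theorem A(2) is equivalent to it. Theorems B and A(1) do not depend on it.

## 2. Torus bundles

Let $T=\mathbb R^2/\mathbb Z^2$. For $\phi\in\mathrm{GL}_2(\mathbb Z)$ put
$$M_\phi=(T\times\mathbb R)/\langle\tau_\phi\rangle,\qquad \tau_\phi(v,s)=(\phi v,s+1).$$
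Then $\pi_1M_\phi=\mathbb Z^2\rtimes_\phi\mathbb Z$, and $M_\phi$ is orientable exactly when $\det\phi=1$.

If $\phi$ is hyperbolic, its eigenvalues are irrational units generating a real quadratic field $K_\phi$. Every nonzero power of $\phi$ is then hyperbolic and has the same field.

By a *bundle* we mean an $M_\phi$ with $\phi$ hyperbolic and $\det\phi=1$. Since $M_{\phi^2}$ doubly covers $M_\phi$, (S) shows that every Sol manifold is finitely covered by a bundle.

**Lemma 1.** *Up to homeomorphism, the finite covers of a bundle $M_\phi$ are exactly the bundles $M_\psi$ with $\psi$ conjugate over $\mathbb Q$ to a positive power of $\phi$.*

*Proof.* Suppose $B\psi=\phi^nB$ with $B\in\mathrm{GL}_2(\mathbb Q)$ and $n\ge1$. Scale $B$ to have integer entries. Then $(v,s)\mapsto(Bv,ns)$ induces a finite covering $M_\psi\to M_\phi$.

Conversely, let $H\le\pi_1M_\phi$ have finite index, and let it act on the universal cover $\mathbb R^2\times\mathbb R$. It is generated by the rank two lattice of translations $\Lambda=H\cap\mathbb Z^2$ and one map
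$$(v,s)\mapsto(\phi^nv+b,\ s+n),\qquad n\ge1.$$
Since $\Lambda$ is normal in $H$, we have $\phi^n\Lambda=\Lambda$. Moving the origin of $\mathbb R^2$ to $(I-\phi^n)^{-1}b$ removes $b$. Choose a basis of $\Lambda$ and replace $s$ by $s/n$. The quotient by $H$ becomes $M_\psi$, where $\psi$ is the matrix of $\phi^n$ in this basis. ∎

Write $L(f)=\sum_i(-1)^i\operatorname{tr}\big(f_*\mid H_i(M;\mathbb Q)\big)$ for the Lefschetz number of a map $f:M\to M$. The Lefschetz theorem says that $L(f)=0$ if $f$ has no fixed point.

**Lemma 2.** *A homeomorphism $f:M_\phi\to M_\psi$ of bundles gives $A\in\mathrm{GL}_2(\mathbb Z)$ and $\varepsilon=\pm1$ with $A\phi=\psi^\varepsilon A$. When $\phi=\psi$, they satisfy*
$$\deg f=\varepsilon\det A,\qquad L(f)=(1-\varepsilon)(1+\det A).$$

*Proof.* We have $H_1(M_\phi;\mathbb Z)=\mathbb Z\oplus\mathbb Z^2/(\phi-I)\mathbb Z^2$, and the second summand is finite. So the fibre group $\mathbb Z^2$ is the kernel of $\pi_1M_\phi\to H_1(M_\phi;\mathbb Q)$, and likewise for $\psi$.

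Hence $f$ lifts to a homeomorphism $F$ of $T\times\mathbb R$. It conjugates one infinite cyclic deck group onto the other, so $F\tau_\phi=\tau_\psi^\varepsilon F$ with $\varepsilon=\pm1$. Let $A$ be the action of $F$ on $H_1(T\times\mathbb R;\mathbb Z)=\mathbb Z^2$. Then $A\phi=\psi^\varepsilon A$.

Now let $\phi=\psi$, and use rational coefficients. The space $H_1(M_\phi)$ is spanned by the class $c$ of the circle $(\{0\}\times\mathbb R)/\langle\tau_\phi\rangle$, and $f_*c=\varepsilon c$. By Poincaré duality, $H_2(M_\phi)$ is also one-dimensional. It is spanned by the fibre class $[T]$, since $c\cdot[T]=\pm1$. As $F$ acts on $H_2(T\times\mathbb R)$ by $\det A$, we have $f_*[T]=(\det A)[T]$.

A homeomorphism multiplies intersection numbers by its degree, so $\deg f=\varepsilon\det A$. Therefore $L(f)=1-\varepsilon+\det A-\varepsilon\det A$. ∎

**Lemma 3.** *The assignment $M_\phi\mapsto K_\phi$ induces a bijection from commensurability classes of Sol manifolds to real quadratic fields.*

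*Proof.* Every class contains a bundle. Passing to a finite cover preserves the field by Lemma 1, and homeomorphic bundles have the same field by Lemma 2. So the map is well defined.

Suppose two bundles $M_\phi$ and $M_\psi$ have the same field, with fundamental unit $\eta>1$. Their expanding eigenvalues are $\pm\eta^k$ and $\pm\eta^l$, with $k,l\ge1$. Then $\phi^{2l}$ and $\psi^{2k}$ have the same irreducible characteristic polynomial, so they are conjugate over $\mathbb Q$. By Lemma 1, $M_{\phi^{2l}}$ covers both bundles. So the map is injective.

Finally, if $x^2-dy^2=1$ with $x,y$ positive integers, then $\begin{pmatrix}x&dy\\y&x\end{pmatrix}$ defines a bundle with field $\mathbb Q(\sqrt d)$. ∎

## 3. Proof of Theorem B

Put $K=\mathbb Q(\sqrt d)$. Write $z\mapsto\bar z$ for its conjugation and $\mathrm N(z)=z\bar z$ for its norm.

**Lemma 4.** *Let $f$ be an orientation-reversing self-homeomorphism of a bundle $M_\phi$ with field $K$. Then $\mathrm N(\alpha)=-1$ for some $\alpha\in K$. If $f$ has no fixed point, $\alpha$ can be taken to be an algebraic integer.*

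*Proof.* Take $A$ and $\varepsilon$ from Lemma 2, and let $\lambda$ be an eigenvalue of $\phi$. The space $\mathbb Q^2$ is one-dimensional over the field $\mathbb Q[\phi]\cong K$. So we may identify $\mathbb Q^2$ with $K$ in such a way that $\phi$ is multiplication by $\lambda$.

Put $\alpha=A(1)$. The relation $A\phi=\phi^\varepsilon A$ gives $A(\lambda)=\lambda^\varepsilon\alpha$. Since $1,\lambda$ is a basis of $K$ and $\lambda^{-1}=\bar\lambda$,
$$A(z)=\alpha z\quad\text{if }\varepsilon=1,\qquad A(z)=\alpha\bar z\quad\text{if }\varepsilon=-1.$$
Multiplication by $\alpha$ has determinant $\mathrm N(\alpha)$, and conjugation has determinant $-1$. In both cases, therefore,
$$\mathrm N(\alpha)=\varepsilon\det A=\deg f=-1.$$

If $\varepsilon=-1$, then $\det A=1$ and $L(f)=4$, so $f$ has a fixed point. Thus if $f$ has no fixed point, then $\varepsilon=1$. In that case $\alpha$ is an eigenvalue of the integer matrix $A$, hence an algebraic integer. ∎

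### The conditions are necessary

Let $W\in\mathcal M_d$, and choose a bundle covering $W$, say with degree $k$. The group $\pi_1W$ is finitely generated, so it has finitely many subgroups of index $k$. Their intersection is a characteristic subgroup of finite index.

The corresponding cover $M\to W$ is regular, and every self-homeomorphism of $W$ lifts to a self-homeomorphism of $M$. Since $M$ covers the chosen bundle, it is a bundle with field $K$, by Lemma 1.

**(a)** Suppose $W$ is achiral. Lift an orientation-reversing homeomorphism to $M$. Lemma 4 gives $\alpha\in K$ of norm $-1$. Write $\alpha=(x+y\sqrt d)/z$ with integers $x,y,z$ satisfying $\gcd(x,y,z)=1$. Then
$$x^2+z^2=dy^2.$$
Suppose a prime $p\equiv3\pmod4$ divides $d$. Since $-1$ is not a square modulo $p$, the prime $p$ divides $x$ and $z$. Then $p^2\mid dy^2$, and so $p\mid y$ because $d$ is squarefree. This contradicts $\gcd(x,y,z)=1$.

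**(b)** Suppose $W$ is non-orientable. Then some deck transformation of $M\to W$ reverses orientation, for otherwise the orientation of $M$ would descend to $W$. A nontrivial deck transformation has no fixed point. So Lemma 4 gives an algebraic integer $\alpha\in K$ of norm $-1$.

Let $t=\alpha+\bar\alpha$. If $t$ is even, then $\alpha\in\mathbb Z[\sqrt d]$. If $t$ is odd, then $\alpha^3=(t^2+1)\alpha+t$ lies in $\mathbb Z[\sqrt d]$, because $2\alpha$ does. Both $\alpha$ and $\alpha^3$ have norm $-1$, so in either case $x^2-dy^2=-1$ has an integer solution.

### The conditions are sufficient

**(a)** Suppose no prime $\equiv3\pmod4$ divides $d$. Write $d=a^2+b^2$ with $a,b\in\mathbb Z$, and take positive integers $x,y$ with $x^2-dy^2=1$. Put
$$\phi=\begin{pmatrix}x+ay&by\\by&x-ay\end{pmatrix},\qquad J=\begin{pmatrix}0&-1\\1&0\end{pmatrix}.$$
The matrix $\phi$ has determinant $1$ and eigenvalues $x\pm y\sqrt d$, so $M_\phi$ is a bundle in $\mathcal M_d$. Direct multiplication gives $J\phi=\phi^{-1}J$.

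Hence $(v,s)\mapsto(Jv,-s)$ conjugates $\tau_\phi$ to $\tau_\phi^{-1}$, and descends to a homeomorphism of $M_\phi$. It reverses orientation because $\det J=1$.

**(b)** Suppose $x^2-dy^2=-1$ with $x,y\in\mathbb Z$. Then $y\ne0$, and $\phi=\begin{pmatrix}x&dy\\y&x\end{pmatrix}$ is hyperbolic, with determinant $-1$ and field $K$. So $M_\phi$ is non-orientable. It lies in $\mathcal M_d$, because it is doubly covered by the bundle $M_{\phi^2}$. ∎

## 4. Proof of Theorem A

**(1)** By Theorem B(a), $\mathcal M_p$ is achiral for every prime $p\equiv1\pmod4$. So there are infinitely many achiral classes.

At most $Y\sum_{n\ge2}n^{-2}<3Y/4$ positive integers below $Y$ fail to be squarefree. Since $D(d)\le4d$, taking $Y=X/4$ shows that at least $X/16-2$ classes have discriminant below $X$.

Let $S$ be a finite set of primes $\equiv3\pmod4$, with product $P$. If $\mathcal M_d$ is achiral and $D(d)<X$, then $d<X$, and $d$ is coprime to $P$ by Theorem B(a). The number of such $d$ is at most $X\prod_{p\in S}(1-1/p)+P$. So the upper limit of the ratio in (1) is at most
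$$16\prod_{p\in S}\Big(1-\frac1p\Big)\le16\exp\Big(-\sum_{p\in S}\frac1p\Big).$$
This can be made arbitrarily small, since $\sum_{p\equiv3\,(4)}1/p$ diverges.

**(2)** By Theorem B, the denominator counts the $d$ with $D(d)<X$ and no prime factor $\equiv3\pmod4$. The numerator counts the $d$ with $D(d)<X$ for which $x^2-dy^2=-1$ is soluble. These are among the former, as one sees by reducing modulo a prime factor of $d$.

By (KP), the ratio tends to $1-\prod_{j\text{ odd}}(1-2^{-j})$. This equals $1-\rho$, because
$$\rho=\prod_{j\ge1}\frac{1-2^{-j}}{1-2^{-2j}}=\prod_{j\text{ odd}}(1-2^{-j}).$$
∎
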